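\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the parabolic transfer principle]{A short proof of the nonlocal-to-local transfer principle for parabolic Calder\'on problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
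Lin, Lin and Uhlmann showed that, for coefficients which agree outside a bounded Lipschitz domain, the partial exterior Dirichlet-to-Neumann map of $(\partial_t-\nabla\cdot\sigma\nabla)^s$ determines the full lateral Cauchy data of $\partial_t-\nabla\cdot\sigma\nabla$. We give a short proof of their theorem. The main observation is that the interior part of a nonlocal solution is bounded in $L^2$ by the $L^1$ norm in time of the exterior datum. It is therefore negligible for short pulses, and a standard moment argument identifies the heat flow in the exterior. One duality identity then converts each local solution for the first coefficient into a solution for the second with the same Cauchy data. No density theorem is needed, and unique continuation is used only for uniformly parabolic equations. The proof also allows disjoint source and observation sets, and coefficients that are merely measurable inside the domain.
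\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: introduction}

Two inverse problems are attached to the operator $H_\sigma=\p_t-\nabla\cdot\sigma\nabla$. The local one asks for $\sigma$ in a domain $\Omega$, given the lateral Cauchy data of the solutions of $H_\sigma V=0$. The nonlocal one asks for $\sigma$, given measurements outside $\Omega$ for the equation $H_\sigma^su=0$, where $0<s<1$. C.-L. Lin, Y.-H. Lin and G. Uhlmann \cite[Theorem 1.1]{LLU23} proved that, once $\sigma$ is fixed in the exterior, nonlocal measurements on any small exterior set determine all of the local data. Uniqueness theorems for the local problem, such as that of \cite{CK01}, thus carry over to the nonlocal one.

The study of fractional Calder\'on problems began with the recovery of a potential in \cite{GSU20}. Potentials in space-time fractional equations were recovered in \cite{LLR20,BS24}, and the elliptic problem for a leading coefficient was reduced to its local counterpart in \cite{GU21,CGRU23}. Like \cite{LLU23}, these works rest on an approximation theorem of Runge type. The aim of this article is to show that the parabolic transfer principle needs no such theorem, because the exterior datum can be concentrated in time.

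\subsection{Mathematical model and main results}

Throughout, $n\geq2$, $T\in(0,\infty)$, $s\in(0,1)$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain whose exterior $\Omega_e:=\R^n\setminus\overline\Omega$ is connected. We put $A_T:=(-T,T)\times A$ for $A\subset\R^n$. A \emph{coefficient} is a measurable, real, symmetric matrix function $\sigma$ on $\R^n$ such that, for some $\theta\in(0,1)$,
\begin{equation}\label{ellipticity}
\theta|\xi|^2\leq\sigma(x)\xi\cdot\xi\leq\theta^{-1}|\xi|^2,\qquad x,\xi\in\R^n.
\end{equation}

For an open set $W\subset\Omega_e$ and $f\in\wt{\mathbf H}^s(W_T)$, let $u_f\in\mathbf H^s(\R^{n+1})$ solve
\begin{equation}\label{nonlocal problem}
\begin{cases}
H_\sigma^su=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{for }t\leq-T.
\end{cases}
\end{equation}
The spaces and the weak formulation are recalled in Section \ref{sec: preliminaries}. The partial exterior Dirichlet-to-Neumann (DN) map is $\Lambda^s_{\sigma,W_T}f:=H_\sigma^su_f|_{W_T}$. We write $\wt u_f$ for the parabolic Caffarelli--Silvestre extension of $u_f$, see \eqref{extension}, and set
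\begin{equation}\label{average}
v_f(t,x):=\int_0^\infty y^{1-2s}\,\wt u_f(t,x,y)\,dy.
\end{equation}

On the local side, let $\mathcal D_\sigma$ be the space of all $V\in L^2(-T,T;H^1(\Omega))$ with
\[
\p_tV\in L^2(-T,T;H^{-1}(\Omega)),\qquad H_\sigma V=0\ \text{ in }\Omega_T,\qquad V(-T,\cdot)=0.
\]
For $D=\Omega$ or $D=\R^n$, let $\mathcal X(D):=\{\Phi\in H^1(D_T):\Phi(T,\cdot)=0\}$ and
\[
\cB_\sigma^D(V,\Phi):=\int_{D_T}\big(\sigma\nabla V\cdot\nabla\Phi-V\p_t\Phi\big)\,dtdx.
\]
The conormal derivative $\sigma\nabla V\cdot\nu$ of $V\in\mathcal D_\sigma$ is the functional
\begin{equation}\label{conormal}
\Phi|_{(\p\Omega)_T}\longmapsto\cB^\Omega_\sigma(V,\Phi),\qquad\Phi\in\mathcal X(\Omega),
\end{equation}
which is well defined by \eqref{weak local} below. The set of Cauchy pairs
\[
\mathcal C^0_\sigma:=\big\{\big(V|_{(\p\Omega)_T},\,\sigma\nabla V\cdot\nu\big):V\in\mathcal D_\sigma\big\}
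\]
is the graph of the local DN map $\Lambda_\sigma$. The closed Cauchy data set $\mathcal C_{\sigma,(\p\Omega)_T}$ is the closure in
\[
L^2(-T,T;H^{1/2}(\p\Omega))\times L^2(-T,T;H^{-1/2}(\p\Omega))
\]
of the Cauchy pairs that belong to this space.

\begin{theorem}\label{Thm: main}
In the above setting, the following hold.
\begin{enumerate}[(a)]
\item\label{part a} Let $\sigma$ be a coefficient, let $W\subset\Omega_e$ be open, and let $f\in\wt{\mathbf H}^s(W_T)$. Then $v_f\in\mathcal D_\sigma$. In particular, $v_f\in L^2(-T,T;H^1(\Omega))$, $\p_tv_f\in L^2(-T,T;H^{-1}(\Omega))$, and $H_\sigma v_f=0$ in $\Omega_T$.

\item\label{part b} Let $\sigma_1,\sigma_2$ be coefficients such that
\begin{equation}\label{exterior agreement}
\sigma_1|_{\Omega_e}=\sigma_2|_{\Omega_e}\in C^1(\Omega_e;\R^{n\times n}),
\end{equation}
and let $u_{j,f}$ solve \eqref{nonlocal problem} with $\sigma=\sigma_j$. Suppose that, for some nonempty open sets $W_1,W_2\subset\Omega_e$,
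\begin{equation}\label{equal data}
H^s_{\sigma_1}u_{1,f}=H^s_{\sigma_2}u_{2,f}\ \text{ in }(W_2)_T\quad\text{for all }f\in C_c^\infty((W_1)_T).
\end{equation}
Then $\mathcal C^0_{\sigma_1}=\mathcal C^0_{\sigma_2}$. Consequently,
\[
\mathcal C_{\sigma_1,(\p\Omega)_T}=\mathcal C_{\sigma_2,(\p\Omega)_T},
\]
and $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$ on every trace space on which these maps are well defined and continuous.
\end{enumerate}
\end{theorem}

\begin{remark}
The equality $\Lambda^s_{\sigma_1,W_T}=\Lambda^s_{\sigma_2,W_T}$ gives \eqref{equal data} with $W_1=W_2=W$. Hence Theorem \ref{Thm: main} contains all the assertions of \cite[Theorem 1.1]{LLU23}, where the coefficients are assumed to be $C^2$ on $\R^n$ with bounded gradient. The extra generality requires no extra argument.
\end{remark}

\subsection{Relation to previous works}

The proof in \cite{LLU23} follows the elliptic scheme of \cite{CGRU23}. It estimates $v_f$ by pointwise bounds for the heat kernel and its gradient. It then proves that the functions $v_f$ are dense in $\mathcal D_\sigma$. This takes an adjoint problem for the degenerate extension equation, several families of cutoffs, and boundary unique continuation for that equation, based on the Carleman estimate of \cite{BS24}. The earlier article \cite{LLU22} by the same authors treats $\sigma=\mathrm{Id}$ in $\Omega_e$ through the semigroup $e^{-\tau H_\sigma}$. It proves a Carleman estimate for an equation with two time variables, and again an approximation theorem. We use no result of these two papers. In particular, their density theorems are neither needed nor reproved here.

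Several of our ideas are borrowed. The comparison of the functions $e^{-\tau H_{\sigma_j}}u_{j,f}$ comes from \cite{LLU22}. The moment argument in Lemma \ref{Lemma: moments} goes back to \cite{GU21,FGKU21}. A recent elliptic formulation is \cite[Proposition 2.3]{FKU26}, and related parabolic arguments appear in \cite{Lin24,LLY25}. Section \ref{sec: average} makes rigorous the formal observation of \cite[Section 3]{LLU23} that $v_f$ is a multiple of $H_\sigma^{s-1}u_f$. Section \ref{sec: local} is a reciprocity argument, in the spirit of the classical link between exterior Green functions and DN maps \cite{Nac88}.

The step which, to our knowledge, is new is the direct passage from partial exterior data to the heat flow by means of short pulses (Lemma \ref{Lemma: interior} and Proposition \ref{Prop: heat}). In the elliptic problem, the heat kernel is reached in \cite{FGKRSU25} by way of the full exterior DN map and the source-to-solution map. The general device of making the interior part of a solution negligible has been used before. Data concentrating in space determine a fractional conductivity in the exterior in \cite{CRZ22}, and a far-field limit isolates a stable kernel in \cite{Lin26}.

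\subsection{Outline of the argument}

Let $P^j_\tau$ be the heat semigroup of $\sigma_j$, and take disjoint balls $B_1\subset W_1$ and $B_2\subset W_2$. The moment argument turns \eqref{equal data} into
\[
P^1_\tau u_{1,f}(t)=P^2_\tau u_{2,f}(t)\quad\text{in }B_2,\qquad -T<t<T-\tau,
\]
for data $f=\phi(t)g(x)$ supported in $(B_1)_T$. Here $u_{j,f}=f+w_j$, where $w_j$ is supported in $\overline{\Omega_T}$ and is unknown. However, in $L^2$ the datum $f$ has size $\norm{\phi}_{L^2}$, whereas $w_j$ has size at most $C\norm{\phi}_{L^1}$. Shrinking the support of $\phi$ removes $w_j$ and leaves $P^1_\tau g=P^2_\tau g$ in $B_2$, hence in $\Omega_e$.

From this point the problem is local. Given $V\in\mathcal D_{\sigma_1}$, we solve $H_{\sigma_2}Z=\nabla\cdot(\sigma_2-\sigma_1)\nabla V$ in the whole space. Testing against the two heat flows shows that $Z$ vanishes outside $\Omega$. Then $V+Z\in\mathcal D_{\sigma_2}$ has the same Cauchy pair as $V$.

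Part \ref{part a} is independent of this argument and follows from one integration by parts in a spectral multiplier. Apart from textbook material, we rely on two classical results: Aronson's Gaussian upper bound and unique continuation for uniformly parabolic equations.

\para{Organization of the article}
Section \ref{sec: preliminaries} fixes the definitions and states the quoted results. Section \ref{sec: average} treats $v_f$. Section \ref{sec: heat} recovers the exterior heat flow, and Section \ref{sec: local} derives the local Cauchy data from it. Section \ref{sec: proof} assembles the proof of Theorem \ref{Thm: main}.

\section{Preliminaries}\label{sec: preliminaries}

Functions of $(t,x)$ are real valued, and $(\cdot,\cdot)$ is the inner product of $L^2(\R^{n+1})$. The positive constants $c,C$ may change from line to line.

\subsection{Nonlocal parabolic operators and function spaces}

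Let $L=-\nabla\cdot\sigma\nabla$ be the nonnegative self-adjoint operator on $L^2(\R^n)$ with form domain $H^1(\R^n)$. Define
\[
P_\tau:=e^{-\tau L},\qquad(\cP_\tau u)(t):=P_\tau\big(u(t-\tau)\big),\qquad\tau\geq0.
\]
These are strongly continuous contraction semigroups on $L^2(\R^n)$ and $L^2(\R^{n+1})$, respectively. By \cite{Aro67}, the kernel of $P_\tau$ satisfies $0\leq p(x,x',\tau)\leq C\tau^{-n/2}e^{-c|x-x'|^2/\tau}$. Let $E,E'\subset\R^n$ be measurable sets at positive distance. Splitting the exponential into two equal factors and using Young's inequality, we get
\begin{equation}\label{off diagonal}
\norm{P_\tau h}_{L^2(E)}\leq Ce^{-c/\tau}\norm{h}_{L^2(\R^n)}\qquad\text{if }\supp h\subset E',\ \tau>0.
\end{equation}

The Fourier transform in $t$ and the spectral theorem for $L$ give a unitary map $u\mapsto\wh u$ from the complexification of $L^2(\R^{n+1})$ onto a space $L^2(d\mu)$. Under this map, $\p_t$ and $L$ become multiplication by functions $\mathsf i\rho$ and $\lambda$, with $\rho$ real and $\lambda\geq0$. We put
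\[
z:=\lambda+\mathsf i\rho,
\]
so that $\cP_\tau$ is multiplication by $e^{-\tau z}$. The space $\mathbf H^s=\mathbf H^s(\R^{n+1})$ and the operator $H_\sigma^s:\mathbf H^s\to(\mathbf H^s)^*$ are defined by
\[
\norm{u}^2_{\mathbf H^s}:=\int(1+|z|^2)^{s/2}|\wh u|^2\,d\mu,\qquad
\langle H_\sigma^su,\varphi\rangle:=\int z^s\,\wh u\,\overline{\wh\varphi}\,d\mu.
\]
By interpolation, $\mathbf H^s=L^2(\R;H^s(\R^n))\cap H^{s/2}(\R;L^2(\R^n))$ for every $\sigma$. We denote by $\wt{\mathbf H}^s(W_T)$ the closure of $C_c^\infty(W_T)$ in $\mathbf H^s$, and by $\mathbf H^s_{\overline{\Omega_T}}$ the closed subspace of functions supported in $\overline{\Omega_T}$.

With $\kappa_s:=s/\Gamma(1-s)$, one has
\begin{equation}\label{scalar formula}
z^s=\kappa_s\int_0^\infty(1-e^{-\tau z})\,\frac{d\tau}{\tau^{1+s}},\qquad\operatorname{Re}z\geq0.
\end{equation}
Since $|1-e^{-\tau z}|\leq\min(2,\tau|z|)$, the integral of the absolute value is at most $C|z|^s$. Fubini's theorem therefore gives the Balakrishnan formula
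\begin{equation}\label{Balakrishnan}
\langle H_\sigma^su,\varphi\rangle=\kappa_s\int_0^\infty(u-\cP_\tau u,\varphi)\,\frac{d\tau}{\tau^{1+s}},\qquad u,\varphi\in\mathbf H^s.
\end{equation}
In particular, this pairing is real.

The parabolic Caffarelli--Silvestre extension of $u\in\mathbf H^s$ is
\begin{equation}\label{extension}
\wt u(\cdot,\cdot,y):=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/(4\tau)}\,\cP_\tau u\,\frac{d\tau}{\tau^{1+s}},\qquad y>0.
\end{equation}
This is the solution of $y^{1-2s}H_\sigma\wt u=\p_y(y^{1-2s}\p_y\wt u)$, $\wt u|_{y=0}=u$, that is used in \cite[Theorem 3.1]{BS24} and \cite[Section 2.4]{LLU23}. We need only the formula.

\subsection{Well-posedness for the nonlocal equation}

As in \cite{LLR20,BS24}, the solution of \eqref{nonlocal problem} is the function $u_f\in\mathbf H^s$ with
\begin{equation}\label{weak nonlocal}
u_f-f\in\mathbf H^s_{\overline{\Omega_T}},\qquad\langle H_\sigma^su_f,\varphi\rangle=0\quad\text{for all }\varphi\in\mathbf H^s_{\overline{\Omega_T}}.
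\end{equation}
This includes the usual normalization $u_f=0$ for $t>T$. By \eqref{Balakrishnan} and \eqref{extension}, the values of $u_f$ after time $T$ affect neither $H^s_\sigma u_f$ nor $\wt u_f$ before time $T$.

Existence and uniqueness follow from the Lax--Milgram theorem and the bound
\begin{equation}\label{coercivity}
\langle H_\sigma^sw,w\rangle\geq c\norm{w}^2_{\mathbf H^s},\qquad w\in\mathbf H^s_{\overline{\Omega_T}}.
\end{equation}
To verify it, let $\mathcal F_t$ be the unitary Fourier transform in time. The Cauchy--Schwarz inequality gives $\norm{\mathcal F_tw(\rho)}^2_{L^2(\R^n)}\leq\frac T\pi\norm{w}^2_{L^2}$. Thus the frequencies $|\rho|\leq1/T$ carry at most the fraction $2/\pi$ of $\norm{w}_{L^2}^2$, and
\[
\int|z|^s|\wh w|^2\,d\mu\geq\Big(1-\frac2\pi\Big)T^{-s}\norm{w}^2_{L^2}.
\]
Since $\operatorname{Re}z^s\geq\cos(\pi s/2)|z|^s$, we obtain \eqref{coercivity}.

\subsection{The local equation}

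A function $V\in L^2(-T,T;H^1(\Omega))$ belongs to $\mathcal D_\sigma$ if and only if
\begin{equation}\label{weak local}
\cB_\sigma^\Omega(V,\Phi)=0\quad\text{for all }\Phi\in\mathcal X(\Omega)\text{ with }\Phi|_{(\p\Omega)_T}=0.
\end{equation}
Indeed, either condition gives $\p_tV=\nabla\cdot\sigma\nabla V\in L^2(-T,T;H^{-1}(\Omega))$. Then $\cB^\Omega_\sigma(V,\Phi)=\langle V(-T),\Phi(-T)\rangle$ for all $\Phi\in C^1([-T,T];H_0^1(\Omega))$ with $\Phi(T)=0$, and these are dense among the test functions in \eqref{weak local}.

We quote the following classical result from \cite[Theorem 1.1]{SS87}; see also \cite{EF03}.

\begin{lemma}[Unique continuation]\label{Lemma: UCP}
Let $I$ be an open interval, let $\mathcal O\subset\R^n$ be open and connected, and let the coefficient $\sigma$ be $C^1$ in $\mathcal O$. Suppose that $Y\in L^2_{\mathrm{loc}}(I;H^1_{\mathrm{loc}}(\mathcal O))$ solves $H_\sigma Y=0$ in $I\times\mathcal O$ and vanishes in $I\times B$ for some ball $B\subset\mathcal O$. Then $Y=0$ in $I\times\mathcal O$.
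\end{lemma}

The result in \cite{SS87} is stated for solutions that are $H^2_{\mathrm{loc}}$ in space. The form above follows by mollifying in $t$ and using interior elliptic regularity.

\section{The averaged solution}\label{sec: average}

\begin{proposition}\label{Prop: average}
Let $u\in\mathbf H^s$ vanish for $t<-T$ and satisfy $H_\sigma^su=0$ in $\Omega_T$. Then $\int_0^\infty y^{1-2s}\wt u\,dy$ converges absolutely almost everywhere in $\{t<T\}$ and defines an element of $\mathcal D_\sigma$.
\end{proposition}

\begin{proof}
Put $R:=2T$. For $\tau\geq R$, the function $\cP_\tau u$ vanishes in $\{t<T\}$. Insert \eqref{extension} and use $\int_0^\infty ye^{-y^2/(4\tau)}\,dy=2\tau$. In $\{t<T\}$ this gives
\[
\int_0^\infty y^{1-2s}\wt u\,dy=\frac{2^{1-2s}}{\Gamma(s)}\,v,\qquad\text{where }v:=\int_0^R\tau^{-s}\,\cP_\tau u\,d\tau.
\]
The integrals converge absolutely almost everywhere and may be interchanged, because $\int_0^R\tau^{-s}|\cP_\tau u|\,d\tau\in L^2(\R^{n+1})$.

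We have $\wh v=m(z)\wh u$ with $m(z):=\int_0^R\tau^{-s}e^{-\tau z}\,d\tau$. Writing $ze^{-\tau z}=\p_\tau(1-e^{-\tau z})$, integrating by parts and using \eqref{scalar formula}, we find
\begin{equation}\label{multiplier}
z\,m(z)=\Gamma(1-s)z^s+q(z),\qquad q(z):=s\int_R^\infty e^{-\tau z}\,\frac{d\tau}{\tau^{1+s}}-R^{-s}e^{-Rz}.
\end{equation}
Both $m$ and $q$ are bounded for $\operatorname{Re}z\geq0$, so $|m(z)|\leq C(1+|z|)^{s-1}$. Hence $(1+|z|)^{1-s/2}\wh v\in L^2(d\mu)$. As $1-s/2>1/2$, it follows that
\[
v\in L^2(\R;H^1(\R^n))\cap C(\R;L^2(\R^n)).
\]
Since $v=0$ for $t<-T$, we also have $v(-T,\cdot)=0$.

Finally, $q(z)\wh u=\wh h$ for a function $h\in L^2(\R^{n+1})$ which is a superposition of the $\cP_\tau u$ with $\tau\geq R$. Thus $h=0$ in $\{t<T\}$. For $\Phi\in C_c^\infty(\Omega_T)$, \eqref{multiplier} yields
\[
\cB^\Omega_\sigma(v,\Phi)=\int z\,\wh v\,\overline{\wh\Phi}\,d\mu=\Gamma(1-s)\langle H_\sigma^su,\Phi\rangle+(h,\Phi)=0.
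\]
So $H_\sigma v=0$ in $\Omega_T$, and $\p_tv=\nabla\cdot\sigma\nabla v\in L^2(-T,T;H^{-1}(\Omega))$.
\end{proof}

\section{Recovery of the exterior heat flow}\label{sec: heat}

In this section and the next, $\sigma_1$ and $\sigma_2$ satisfy \eqref{exterior agreement}, and $L_j$, $P_\tau^j$, $\cP^j_\tau$ are the operators associated with $\sigma_j$. We begin with the estimate that takes the place of the density theorem.

\begin{lemma}[The interior part of a solution]\label{Lemma: interior}
Let $\sigma$ be a coefficient and let $B\Subset\Omega_e$ be a ball. There is a constant $C$ such that
\[
\norm{u_f-f}_{L^2(\R^{n+1})}\leq C\norm{f}_{L^1(\R;L^2(\R^n))}\qquad\text{for all }f\in C_c^\infty(B_T).
\]
\end{lemma}

\begin{proof}
Let $w:=u_f-f$. Then $(f,w)=0$, because the supports are disjoint. By \eqref{coercivity}, \eqref{weak nonlocal} and \eqref{Balakrishnan},
\[
c\norm{w}_{L^2}^2\leq\langle H_\sigma^sw,w\rangle=-\langle H_\sigma^sf,w\rangle=\kappa_s\int_0^\infty(\cP_\tau f,w)\,\frac{d\tau}{\tau^{1+s}}.
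\]
Apply \eqref{off diagonal} with $E=\overline\Omega$ and $E'=B$, and note that $K(\tau):=\tau^{-1-s}e^{-c/\tau}$ belongs to $L^2(0,\infty)$. By Young's inequality in time, the right-hand side is at most
\begin{multline*}
C\int_\R\int_0^\infty K(\tau)\norm{f(t-\tau)}_{L^2(\R^n)}\norm{w(t)}_{L^2(\R^n)}\,d\tau dt\\
\leq C\norm{K}_{L^2(0,\infty)}\norm{f}_{L^1(\R;L^2(\R^n))}\norm{w}_{L^2}.
\end{multline*}
This proves the lemma.
\end{proof}

The next lemma is the moment argument of \cite{GU21,FGKU21}, applied to $\cP_\tau$.

\begin{lemma}[Moments]\label{Lemma: moments}
Let $B\Subset\Omega_e$ be a ball, and let $u_1,u_2\in\mathbf H^s$ be supported in $\R\times E'$, where $E'$ is at positive distance from $B$. If $H^s_{\sigma_1}u_1=H^s_{\sigma_2}u_2$ in $B_T$, then $\cP^1_\tau u_1=\cP^2_\tau u_2$ in $B_T$ for every $\tau>0$.
\end{lemma}

\begin{proof}
Let $U(\tau):=\mathbf 1_{B_T}(\cP^1_\tau u_1-\cP^2_\tau u_2)$. This is a continuous function of $\tau$ with values in $L^2(B_T)$, and $\norm{U(\tau)}_{L^2}\leq Ce^{-c/\tau}$ by \eqref{off diagonal}. Hence the moments
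\[
M_k:=\int_0^\infty U(\tau)\,\frac{d\tau}{\tau^{1+s+k}}\in L^2(B_T),\qquad k=0,1,2,\dots,
\]
are well defined. The hypothesis and \eqref{Balakrishnan} give $M_0=0$.

Let $\varphi\in C_c^\infty(B_T)$. By \eqref{exterior agreement}, the function $\psi:=-\p_t\varphi-\nabla\cdot\sigma_j\nabla\varphi$ belongs to $L^2(B_T)$ and is the same for $j=1,2$. In the spectral representation of either coefficient, $\wh\psi=\bar z\wh\varphi$. Therefore $\frac{d}{d\tau}(U(\tau),\varphi)=-(U(\tau),\psi)$. We integrate by parts in $\tau$. The boundary terms vanish by the bound on $U$, and we get
\[
(M_k,\psi)=-(1+s+k)(M_{k+1},\varphi).
\]
Since $\varphi$ is arbitrary, $M_k=0$ for all $k$ by induction.

The function
\[
\zeta\longmapsto\int_0^\infty e^{\zeta r}\,r^{s-1}\big(U(1/r),\varphi\big)\,dr
\]
is holomorphic for $\operatorname{Re}\zeta<c$, and its $k$th derivative at $0$ is $(M_k,\varphi)=0$. So it vanishes identically. On the imaginary axis it is the Fourier transform of the integrable function $\mathbf 1_{\{r>0\}}r^{s-1}(U(1/r),\varphi)$. Hence $U=0$.
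\end{proof}

\begin{proposition}\label{Prop: heat}
Assume \eqref{equal data}. Then there is a ball $B_1\Subset\Omega_e$ such that
\begin{equation}\label{equal heat}
P^1_\tau g=P^2_\tau g\ \text{ in }\Omega_e\qquad\text{for all }g\in C_c^\infty(B_1)\text{ and }0<\tau<2T.
\end{equation}
\end{proposition}

\begin{proof}
Choose balls $B_1\Subset W_1$ and $B_2\Subset W_2$ with disjoint closures. Fix $g\in C_c^\infty(B_1)$ and $\tau\in(0,2T)$. For a nonzero $\phi\in C_c^\infty(-T,T-\tau)$, put $f(t,x):=\phi(t)g(x)$ and $w_j:=u_{j,f}-f$. Lemma \ref{Lemma: moments}, with $B=B_2$ and $E'=\overline\Omega\cup\overline{B_1}$, gives
\[
\phi(t-\tau)\big(P^1_\tau g-P^2_\tau g\big)=\cP^2_\tau w_2-\cP^1_\tau w_1\qquad\text{in }(B_2)_T.
\]
The function $\phi(\cdot-\tau)$ is supported in $(-T,T)$. Taking norms in $L^2((B_2)_T)$ and using Lemma \ref{Lemma: interior}, we obtain
\begin{align*}
\norm{\phi}_{L^2}\norm{P^1_\tau g-P^2_\tau g}_{L^2(B_2)}
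&\leq\norm{w_1}_{L^2}+\norm{w_2}_{L^2}\\
&\leq C\norm{\phi}_{L^1}\leq C\,|\supp\phi|^{1/2}\norm{\phi}_{L^2},
\end{align*}
with $C$ independent of $\phi$. Dividing by $\norm{\phi}_{L^2}$ and shrinking the support of $\phi$, we conclude that $P^1_\tau g=P^2_\tau g$ in $B_2$.

By \eqref{exterior agreement}, the function $(\tau,x)\mapsto(P^1_\tau g-P^2_\tau g)(x)$ solves the heat equation with coefficient $\sigma_1$ in $(0,2T)\times\Omega_e$. It vanishes in $(0,2T)\times B_2$, and $\Omega_e$ is connected. Lemma \ref{Lemma: UCP} gives \eqref{equal heat}.
\end{proof}

\section{The local Cauchy data}\label{sec: local}

\begin{proposition}\label{Prop: local}
Assume that \eqref{equal heat} holds for some ball $B_1\Subset\Omega_e$. Then for every $V_1\in\mathcal D_{\sigma_1}$ there is $V_2\in\mathcal D_{\sigma_2}$ with
\[
V_2|_{(\p\Omega)_T}=V_1|_{(\p\Omega)_T},\qquad\sigma_2\nabla V_2\cdot\nu=\sigma_1\nabla V_1\cdot\nu.
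\]
\end{proposition}

\begin{proof}
Write $\cB_j:=\cB_{\sigma_j}^{\R^n}$. Since $\Omega$ is Lipschitz, there is an extension operator from $\Omega$ to $\R^n$ which is bounded on both $L^2$ and $H^1$ \cite[Chapter VI, Theorem 5]{Ste70}. Applied at each time, it extends $V_1$ to a function $V\in L^2(-T,T;H^1(\R^n))$, and it maps $\mathcal X(\Omega)$ into $\mathcal X(\R^n)$.

\medskip

{\it Step 1. The corrector.}
By the standard variational theory \cite[Chapter XVIII]{DL92}, the problem
\begin{equation}\label{corrector}
H_{\sigma_2}Z=\nabla\cdot\big((\sigma_2-\sigma_1)\nabla V\big)\ \text{ in }\R^n_T,\qquad Z(-T,\cdot)=0,
\end{equation}
whose source lies in $L^2(-T,T;H^{-1}(\R^n))$, has a solution $Z\in L^2(-T,T;H^1(\R^n))$. Its weak formulation reads
\begin{equation}\label{weak corrector}
\cB_2(V+Z,\Phi)=\cB_1(V,\Phi)\qquad\text{for all }\Phi\in\mathcal X(\R^n).
\end{equation}

\medskip

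{\it Step 2. The corrector vanishes in the exterior.}
For $F\in C_c^\infty((B_1)_T)$, set
\[
\Psi_j(t):=\int_0^{2T}P^j_\tau F(t+\tau)\,d\tau,\qquad-T\leq t\leq T.
\]
Then $\Psi_j\in C^\infty([-T,T];H^1(\R^n))$, $\Psi_j(T)=0$, and $-\p_t\Psi_j+L_j\Psi_j=F$ by Duhamel's formula. Thus $\Psi_j\in\mathcal X(\R^n)$ and
\begin{equation}\label{adjoint}
\cB_j(Y,\Psi_j)=\int_{\R^n_T}YF\,dtdx\qquad\text{for all }Y\in L^2(-T,T;H^1(\R^n)).
\end{equation}
In particular, $\cB_2(V,\Psi_2)=\cB_1(V,\Psi_1)$. By \eqref{adjoint} and \eqref{weak corrector},
\[
\int_{\R^n_T}ZF\,dtdx=\cB_2(Z,\Psi_2)=\cB_1(V,\Psi_2)-\cB_2(V,\Psi_2)=\cB_1(V,\Psi_2-\Psi_1).
\]
By \eqref{equal heat}, the function $\Psi_2-\Psi_1$ vanishes in $(\Omega_e)_T$, and so its trace on $(\p\Omega)_T$ is zero. The last term therefore equals $\cB^\Omega_{\sigma_1}(V_1,\Psi_2-\Psi_1)$, which is zero by \eqref{weak local}. As $F$ is arbitrary, $Z=0$ in $(B_1)_T$. The source in \eqref{corrector} vanishes in $(\Omega_e)_T$, so Lemma \ref{Lemma: UCP} gives $Z=0$ in $(\Omega_e)_T$.

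\medskip

{\it Step 3. Conclusion.}
Let $V_2:=(V+Z)|_{\Omega_T}$. By Step 2, the lateral trace of $Z$ is zero, so $V_1$ and $V_2$ have the same trace. Moreover, the integrands on the two sides of \eqref{weak corrector} coincide in $(\Omega_e)_T$, where $Z=0$ and $\sigma_1=\sigma_2$. Hence
\[
\cB^\Omega_{\sigma_2}(V_2,\Phi)=\cB^\Omega_{\sigma_1}(V_1,\Phi)\qquad\text{for all }\Phi\in\mathcal X(\Omega).
\]
By \eqref{weak local}, this shows that $V_2\in\mathcal D_{\sigma_2}$. By \eqref{conormal}, it also shows that the conormal derivatives agree.
\end{proof}

\section{Proof of the main result}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Part \ref{part a} is Proposition \ref{Prop: average} applied to $u=u_f$.

For part \ref{part b}, Propositions \ref{Prop: heat} and \ref{Prop: local} give $\mathcal C^0_{\sigma_1}\subset\mathcal C^0_{\sigma_2}$. The hypotheses are symmetric in $\sigma_1$ and $\sigma_2$, so these sets are equal. The closed sets $\mathcal C_{\sigma_j,(\p\Omega)_T}$ formed from them are then equal as well. Finally, $\mathcal C^0_{\sigma_j}$ is the graph of $\Lambda_{\sigma_j}$. The two local DN maps thus have the same domain and the same values, and hence the same restrictions and continuous extensions.
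\end{proof}

\end{document}
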